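\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Id}{\mathbb{I}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A short existence proof for the Kohn-Sham model\\
in the local spin density approximation}
\author{Claude}
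\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gontier's theorem that the spin-polarized extended Kohn-Sham
energy of a neutral or positively charged molecule has a minimizer, in any magnetic field
vanishing at infinity. The argument is a single cut-and-paste operation on a minimizing
sequence. It uses no problem at infinity, no Euler-Lagrange equation and no decay estimate,
and it requires less of the exchange-correlation functional.
\end{abstract}


\section{Introduction}

In the density functional theory of Hohenberg, Kohn and Sham \cite{HK,KS}, the electrons of
a molecule are described by a one-body variational problem. In the local density
approximation (LDA), its exchange-correlation term is attractive and non-convex. A cluster of
electrons may then hold together far from the nuclei, and this is the main obstacle to the
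compactness of minimizing sequences. For neutral and positively charged systems, the obstacle
was overcome by Le Bris \cite{LeBris} for the standard Kohn-Sham model and by Anantharaman
and Canc\`es \cite{AC} for the extended one. Gontier \cite{Gontier} then treated the local
spin density approximation (LSDA) of von Barth and Hedin \cite{BH}, with non-collinear spins
and a Zeeman term. Confined systems, where no charge can escape, have been studied recently
in \cite{Manganello}.

The only proof of Gontier's theorem known to us is the original one. Like \cite{AC}, it
follows the concentration-compactness method of Lions \cite{Lions84,Lions87}. One introduces
a problem at infinity, proves subadditivity inequalities, and extracts from a non-compact
minimizing sequence two exact minimizers, one near the nuclei and one at infinity. Their
Euler-Lagrange equations and the spectral theory of the mean-field operator lead to
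exponential decay. A strict binding inequality follows, by two different arguments according
to whether the Fermi level at infinity is negative or zero.

Our aim is to replace these steps by one comparison. Suppose that a cluster escapes along a
minimizing sequence. We cut it out at radius $r$, empty an annulus of size comparable to $r$
around the molecule, and put the cluster there. The molecule is positively charged, so we
gain an energy $c/r$. The small charge taken from the annulus is placed in a bound orbital,
at no loss. The cuts cost the integral of $\rho+\rho^{5/3}$ over three shells of width one.
This cost is an integrable function of $r$, whereas $c/r$ is not. Hence the operation lowers
the energy for some $r$, which is absurd.

The ingredients have a history. The Coulomb gain of order $1/r$ is also the reason for
binding in \cite{Lions87,AC,Gontier}; see \cite{ABCT} for potentials of longer range. The
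spin flip that controls the Zeeman term is taken from \cite{Gontier}. Relaxing the charge
constraint, and building bound orbitals from dilated radial functions, go back to Lieb and
Simon \cite{LS} and Lions \cite{Lions87}. Localization errors carried by a thin shell, and
averages over its radius, are used for the Thomas-Fermi-Dirac-von Weizs\"acker and liquid
drop models in \cite{LO,NVDB,FL}; our Lemma~\ref{lem:cut} is the analogue of the computation
in \cite[Lemma~6]{NVDB}. In the recent preprint \cite{Gamow}, such an average serves to
exclude splitting after a profile decomposition. Removing a small piece and restoring its
mass elsewhere is a familiar device in isoperimetric problems \cite[Chapter~29]{Maggi}. Our
contribution is the way these tools are combined in Lemmas~\ref{lem:fill}
and~\ref{lem:cluster}, which work on the minimizing sequence itself and need no rate of decay
for either the density or the magnetic field.

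Section~\ref{sec:model} describes the model. In Section~\ref{sec:result} we state the
theorem and deduce it from five lemmas, which are proved in Section~\ref{sec:proofs}. Only
textbook results are used without proof.


\section{The local spin density approximation model}\label{sec:model}

We refer to \cite{Gontier} for the derivation of the model from the Schr\"odinger-Pauli
Hamiltonian. Nuclei of charges $z_k>0$ sit at the points $\bR_k\in\R^3$, and
$\bB:\R^3\to\R^3$ is the magnetic field. With $\mu$ the Bohr magneton and $\sigma$ the vector
of Pauli matrices, the external potential is the hermitian matrix
\begin{equation}\label{U}
 U:=V\,\Id-\mu\,\bB\cdot\sigma,\qquad\text{where}\quad
 V(x):=-\sum_{k=1}^M\frac{z_k}{|x-\bR_k|}.
\end{equation}
We set $Z:=\sum_k z_k$ and $D:=\max_k|\bR_k|$. We write $|U|$ for the operator norm and
$\tr$ for the trace on $\CC^2$. The ball of center $y$ and radius $r$ is $B(y,r)$, and
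$B_r:=B(0,r)$.

A \emph{state} is a trace-class operator $0\le\gamma\le1$ on $L^2(\R^3,\CC^2)$ with finite
kinetic energy. Thus $\gamma=\sum_k\nu_k\proj{\Phi_k}$, where $0<\nu_k\le1$, the
$\Phi_k\in H^1(\R^3,\CC^2)$ are orthonormal in $L^2$, and
\[
 T(\gamma):=\frac12\Tr(-\Delta\gamma)=\frac12\sum_k\nu_k\|\nabla\Phi_k\|_{L^2}^2<\infty .
\]
Its spin density matrix, density and Hartree potential are
\[
 R_\gamma(x):=\sum_k\nu_k\,\Phi_k(x)\Phi_k(x)^*,\qquad
 \rho_\gamma:=\tr R_\gamma,\qquad
 v_\gamma:=\rho_\gamma*|\cdot|^{-1}.
\]
Given the spinless exchange-correlation function $g:[0,\infty)\to\R$, and a non-negative
$2\times2$ matrix $R$ with eigenvalues $\rho^\pm$, we put
\[
 G(R):=\tfrac12\left[g(2\rho^+)+g(2\rho^-)\right].
\]
The extended Kohn-Sham LSDA energy is
\[
 \cE(\gamma):=T(\gamma)+J(\rho_\gamma)+\int\tr[UR_\gamma]+\int G(R_\gamma),\qquad
 J(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\rd x\rd y .
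\]
With $\cP_\lambda$ the set of states of trace $\lambda$, the problem is
\begin{equation}\label{Ilambda}
 I_\lambda:=\inf\{\cE(\gamma),\ \gamma\in\cP_\lambda\}.
\end{equation}

We will use two features of this model. The first is the \emph{flip} of \cite{Gontier}: apply
the anti-unitary map
$(\phi^\uparrow,\phi^\downarrow)\mapsto(\overline{\phi^\downarrow},-\overline{\phi^\uparrow})$
to every $\Phi_k$. The result is a state with the same kinetic energy and with spin density
matrix $\rho_\gamma\Id-R_\gamma$, which has the same eigenvalues as $R_\gamma$. So the flip
changes the sign of the Zeeman energy $-\mu\int\tr[(\bB\cdot\sigma)R_\gamma]$, and preserves
the density and all the other terms of $\cE$.

The second is Newton's theorem \cite[Theorem~9.7]{LL}: the mean of $|z-y|^{-1}$ over the
sphere $|z|=s$ equals $1/\max(s,|y|)$. Hence, for every state $\gamma$,
\begin{equation}\label{Newton}
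 \frac1{4\pi s^2}\int_{|z|=s}(V+v_\gamma)(x+z)\rd z\le-\frac{Z-\Tr\gamma}{s}
 \qquad\text{if}\quad s>|x|+D .
\end{equation}


\section{The existence result for the Kohn-Sham LSDA model}\label{sec:result}

\begin{theorem}\label{thm}
 Assume that
 \begin{itemize}
  \item[1/] $g$ is continuous and non-increasing, with $g(t)=o(t)$ as $t\to0^+$ and
  $g(t)=o(t^{5/3})$ as $t\to\infty$;
  \item[2/] $U$ has the form \eqref{U}, and $U_a:=U\one_{\{|U|>a\}}$ belongs to
  $L^{3/2}(\R^3)$ for every $a>0$.
 \end{itemize}
 Then the infimum \eqref{Ilambda} is attained for every $0<\lambda\le Z$.
\end{theorem}

\begin{remark}
 This contains \cite[Theorem~1]{Gontier}. There, $g$ is of class $C^1$, with $g(0)=0$,
 $g'\le0$ and $|g'(t)|\le C(t^{\beta^-}+t^{\beta^+})$ for some $0<\beta^-\le\beta^+<2/3$,
 which gives 1/ by integration. Also, $U$ belongs to $L^{3/2+\epsilon}+L^\infty$ and vanishes
 at infinity. The set $\{|U|>a\}$ then has finite measure, which gives 2/.
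\end{remark}

\begin{remark}
 It is further assumed in \cite{AC,Gontier} that $\limsup_{t\to0^+}g(t)/t^p<0$ for some
 $1\le p<3/2$. We do not need this. In particular, the reduced Hartree-Fock model $g=0$ is
 covered.
\end{remark}

\noindent\textit{Proof of Theorem~\ref{thm}.}
Fix $0<\lambda\le Z$. We relax the constraint and set
\[
 \cK:=\{\gamma\text{ a state},\ \Tr\gamma\le\lambda\},\qquad I:=\inf_{\cK}\cE .
\]
Since $\cP_\lambda\subset\cK$, it is enough to show that $I$ is attained at a state of trace
$\lambda$. Constants denoted by $C$ depend only on $g$, $U$ and $\lambda$. The first three
lemmas are routine. We start with lower bounds on the energy.

\begin{lemma}\label{lem:bounds}
 \leavevmode
 \begin{enumerate}[label=(\roman*)]
  \item For all $\gamma\in\cK$, $\cE(\gamma)\ge\frac12T(\gamma)-C$.
  \item For every $\kappa>0$ there is $\delta>0$ such that $\cE(\gamma)\ge-\kappa\Tr\gamma$
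  for all $\gamma\in\cK$ with $\Tr\gamma\le\delta$ and $\rho_\gamma=0$ on $B_{1/\delta}$.
 \end{enumerate}
\end{lemma}

Let $(\gamma_n)_{n\ge1}\subset\cK$ be a minimizing sequence for $I$. By (i), $I$ is finite
and $T(\gamma_n)$ is bounded. We abbreviate $R_{\gamma_n},\rho_{\gamma_n},v_{\gamma_n}$ to
$R_n,\rho_n,v_n$. The energy is lower semicontinuous along this sequence provided that no
cluster escapes:

\begin{lemma}\label{lem:limit}
 There is $\gamma_0\in\cK$ such that, after extraction of a subsequence, $\rho_n\to\rho_0$ in
 $L^2_{\rm loc}(\R^3)$ and $v_n\to v_0$ locally uniformly. Moreover,
 $\cE(\gamma_0)\le\liminf\cE(\gamma_n)$ if this subsequence satisfies
 \begin{equation}\label{nocluster}
  \lim_{|y|\to\infty}\ \sup_{n\ge1}\int_{B(y,1)}\rho_n=0 .
 \end{equation}
\end{lemma}

From now on we work with this subsequence and this $\gamma_0$. Next, the cost of cutting a
state is carried by the region where the cut is made.

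\begin{lemma}\label{lem:cut}
 Let $\chi_1,\chi_2,\chi_3:\R^3\to[0,1]$ be Lipschitz functions with $\sum_j\chi_j^2=1$. Let
 $S$ be a measurable set such that $\chi_j\in\{0,1\}$ outside $S$ and
 $|\nabla\chi_j|\le2\cdot\one_S$ almost everywhere. Then, for all $\gamma\in\cK$, we have
 $\chi_j\gamma\chi_j\in\cK$ and
 \[
  \sum_j\cE(\chi_j\gamma\chi_j)\le\cE(\gamma)+C\int_S\big(\rho_\gamma+\rho_\gamma^{5/3}\big).
 \]
\end{lemma}

If $\gamma_0$ does not neutralize the nuclei, then states that screen them no better than
$\gamma_0$, up to a small error, pay a fixed price for each unit of missing charge.

\begin{lemma}\label{lem:fill}
 Suppose that $\Tr\gamma_0<Z$. There are $\kappa,A>0$ such that
 \[
  \cE(\gamma)\ge I+\kappa\,(\lambda-\Tr\gamma)
 \]
 for every $\gamma\in\cK$ satisfying $v_\gamma\le v_0+\kappa$ on $B_A$.
\end{lemma}

These facts allow us to carry out the comparison described in the introduction, with the
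following outcome.

\begin{lemma}\label{lem:cluster}
 Property \eqref{nocluster} holds.
\end{lemma}

We can now conclude. By Lemmas~\ref{lem:limit} and~\ref{lem:cluster}, $\cE(\gamma_0)=I$. If
we had $\Tr\gamma_0<\lambda$, then $\Tr\gamma_0<Z$, and Lemma~\ref{lem:fill} with
$\gamma=\gamma_0$ would give $\cE(\gamma_0)>I$. Thus $\Tr\gamma_0=\lambda$, and $\gamma_0$
is a minimizer for $I_\lambda$. \qed


\section{Proofs of the lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
We first collect some standard estimates, which also show that each term of $\cE$ is finite.
Let $\gamma\in\cK$, and write $R,\rho,T$ for $R_\gamma,\rho_\gamma,T(\gamma)$. Let
$\tau:=\sum_k\nu_k|\nabla\Phi_k|^2$, so that $\int\tau=2T$. By the Cauchy-Schwarz inequality,
the gradients of $\rho$ and of the entries of $R$ are bounded by $2\sqrt{\rho\tau}$. This
gives the Hoffmann-Ostenhof inequality $\|\nabla\sqrt\rho\|_{L^2}^2\le2T$ and, with the
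Sobolev inequality,
\begin{equation}\label{Sobolev}
 \|\rho\|_{L^3}\le CT,\qquad\|\nabla R\|_{L^1}\le C\sqrt T .
\end{equation}
On a unit cube $Q$, the H\"older and Sobolev inequalities give
$\int_Q\rho^{5/3}\le C(\int_Q\rho)^{2/3}\|\sqrt\rho\|_{H^1(Q)}^2$. As in \cite{Lions84}, we
sum over a family $\mathcal Q$ of disjoint unit cubes and obtain
\begin{equation}\label{cubes}
 \sum_{Q\in\mathcal Q}\int_Q\rho^{5/3}
 \le C\Big(\sup_{Q\in\mathcal Q}\int_Q\rho\Big)^{2/3}(\Tr\gamma+T).
\end{equation}
In particular, $\int\rho^{5/3}\le C(\Tr\gamma)^{2/3}(\Tr\gamma+T)$. Next,
$|\tr[UR]|\le|U|\rho$, and \eqref{Sobolev} shows that, for $a>0$ and any measurable set
$\Omega$,
\begin{equation}\label{boundU}
 \int_\Omega|U|\rho\le a\Tr\gamma+C\|U_a\|_{L^{3/2}(\Omega)}\,T .
\end{equation}
Finally, as $0\le\rho^\pm\le\rho$, assumption 1/ provides for each $\eps>0$ a constant
$C_\eps$ such that
\begin{equation}\label{boundG}
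 |G(R)|\le C_\eps\rho+\eps\rho^{5/3}
 \qquad\text{and}\qquad
 |G(R)|\le\eps\rho+C_\eps\rho^{5/3}.
\end{equation}

(i) By dominated convergence, $\|U_a\|_{L^{3/2}}\to0$ as $a\to\infty$. Take $a$ large in
\eqref{boundU}, and $\eps$ small in the first bound of \eqref{boundG}. Then
$\int|U|\rho+\int|G(R)|\le\frac12T+C$, and the claim follows because $J\ge0$.

(ii) Use \eqref{boundU} and the second bound of \eqref{boundG} with $a=\eps=\kappa/3$. For
$\gamma$ as in the statement,
\[
 \cE(\gamma)\ge T-\frac{2\kappa}3\Tr\gamma
 -C\|U_a\|_{L^{3/2}(\R^3\setminus B_{1/\delta})}\,T-CC_\eps\,\delta^{2/3}(\Tr\gamma+T).
\]
This is at least $-\kappa\Tr\gamma$ when $\delta$ is small.
\end{proof}


\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $\Lambda:=(1-\Delta)^{1/2}$. The operators $\Lambda\gamma_n\Lambda$ are bounded in the
trace class, which is the dual of the space of compact operators. A subsequence therefore has
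a weak-$*$ limit, which we write $\Lambda\gamma_0\Lambda$. Then
$\langle\Phi,\gamma_n\Phi\rangle\to\langle\Phi,\gamma_0\Phi\rangle$ for all $\Phi\in L^2$, so
$0\le\gamma_0\le1$. Expanding the traces in an orthonormal basis of $L^2$ made of $H^1$
functions, and using Fatou's lemma, we get
\[
 \Tr\gamma_0\le\lambda,\qquad T(\gamma_0)\le\liminf T(\gamma_n).
\]
For $w\in C_c^\infty(\R^3,\CC^{2\times2})$, the operator $\Lambda^{-1}w\Lambda^{-1}$ is
compact, so $\int\tr[wR_n]\to\int\tr[wR_0]$. By \eqref{Sobolev}, $(R_n)$ is bounded in
$W^{1,1}\cap L^3$. Hence $R_n\to R_0$ weakly in $L^3$ and, by Rellich's theorem and
interpolation, strongly in $L^2_{\rm loc}$. After a further extraction, the convergence also
holds almost everywhere. Splitting the Coulomb kernel at distance $L$ gives
\[
 |v_n(x)-v_0(x)|\le\sqrt{4\pi L}\,\|\rho_n-\rho_0\|_{L^2(B(x,L))}+\frac{2\lambda}L
\]
for every $L>0$, so that $v_n\to v_0$ locally uniformly.

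We turn to the energy. Fatou's lemma gives $J(\rho_0)\le\liminf J(\rho_n)$. For every $a>0$,
$\int\tr[U_a(R_n-R_0)]\to0$ by weak convergence in $L^3$, while $U-U_a$ contributes at most
$2a\lambda$. Therefore $\int\tr[UR_n]\to\int\tr[UR_0]$.

Assume now \eqref{nocluster}. A unit cube lies in a unit ball, so \eqref{cubes} shows that
$\sup_n\int_{|x|>L}\rho_n^{5/3}\to0$ as $L\to\infty$. With the local convergence, this yields
$\int\rho_n^{5/3}\to\int\rho_0^{5/3}$. The functions $G(R_n)+\eps\rho_n+C_\eps\rho_n^{5/3}$
are non-negative by \eqref{boundG}, and $G$ is continuous. Fatou's lemma thus gives
\[
 \int G(R_0)\le\liminf\int G(R_n)+\eps\lambda ,
\]
and we let $\eps\to0$.
\end{proof}


\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We have $0\le\chi_j\gamma\chi_j\le\chi_j^2$, and the spin density matrix of
$\chi_j\gamma\chi_j$ is $\chi_j^2R_\gamma$. The pointwise IMS identity
$\sum_j|\nabla(\chi_j\Phi)|^2=|\nabla\Phi|^2+|\Phi|^2\sum_j|\nabla\chi_j|^2$ gives
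\[
 \sum_jT(\chi_j\gamma\chi_j)\le T(\gamma)+6\int_S\rho_\gamma .
\]
The terms containing $U$ add up exactly, and $\sum_jJ(\chi_j^2\rho_\gamma)\le J(\rho_\gamma)$
because the Coulomb kernel is positive. Finally, $G(0)=0$ and $G\le0$. So
$\sum_jG(\chi_j^2R_\gamma)-G(R_\gamma)$ vanishes outside $S$, and on $S$ it is at most
$|G(R_\gamma)|\le C(\rho_\gamma+\rho_\gamma^{5/3})$.
\end{proof}


\begin{proof}[Proof of Lemma~\ref{lem:fill}]
We first find a large subspace on which the quadratic form
\[
 h(\Phi):=\frac12\int|\nabla\Phi|^2+\int\Phi^*(U+v_0\Id)\Phi
\]
is negative. Take a real radial function $u\in C_c^\infty(\{1<|x|<2\})$ with $\|u\|_{L^2}=1$,
and let $u_s:=s^{-3/2}u(\cdot/s)$. The spinors $(u_s,0)$ and $(0,u_s)$ have opposite Zeeman
energies. Let $\Psi_s$ be one of them whose Zeeman energy is non-positive. For $s>D$,
\eqref{Newton} with $x=0$ gives
\[
 h(\Psi_s)\le\frac{\|\nabla u\|_{L^2}^2}{2s^2}-\frac{Z-\Tr\gamma_0}{2s},
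\]
which is negative for large $s$. Fix an integer $d>2\lambda$, and let $X$ be the span of $d$
such spinors with negative $h$ and disjoint supports. They are orthogonal both in $L^2$ and
for $h$. Hence there are $\eps,A>0$ such that every normalized $\Phi\in X$ is supported in
$B_A$ and satisfies $h(\Phi)\le-3\eps$. Choose $\eta\in(0,1]$ so that $\eta\lambda\le1/2$ and
$\eta\lambda J(|\Phi|^2)\le\eps$ for all these $\Phi$, and set $\kappa:=\eta\eps$.

Let $\gamma$ be as in the statement. Its spectral projection $P$ for the interval $(1/2,1]$
has rank at most $2\lambda<d$, so there is a normalized $\Phi\in X$ with $P\Phi=0$. Put
\[
 \widehat\gamma:=\gamma+t\proj\Phi,\qquad t:=\eta\,(\lambda-\Tr\gamma)\in[0,1/2].
\]
This operator commutes with $P$. It equals $\gamma$ on the range of $P$, and is at most
$1/2+t\le1$ on its kernel. Its trace is at most $\lambda$, so $\widehat\gamma\in\cK$. Since
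$R_{\widehat\gamma}\ge R_\gamma$, the ordered eigenvalues of $R_{\widehat\gamma}$ are at least
those of $R_\gamma$. As $g$ is non-increasing, $G(R_{\widehat\gamma})\le G(R_\gamma)$. Using
$v_\gamma\le v_0+\eps$ on $B_A$, we conclude that
\[
 I\le\cE(\widehat\gamma)\le\cE(\gamma)+t\,\big(h(\Phi)+\eps\big)+t^2J(|\Phi|^2)
 \le\cE(\gamma)-\eps t=\cE(\gamma)-\kappa\,(\lambda-\Tr\gamma).\qedhere
\]
\end{proof}


\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Suppose that \eqref{nocluster} fails. Each $\rho_n$ is integrable, so the failure cannot be
due to finitely many indices. Along a subsequence, there are thus $m>0$ and points $y_n$ with
\[
 |y_n|\to\infty,\qquad\int_{B(y_n,1)}\rho_n\ge m .
\]
The mass of $\rho_n$ in any fixed ball is then eventually at most $\lambda-m$. Hence
$\Tr\gamma_0\le\lambda-m$, and since $\lambda\le Z$,
\begin{equation}\label{deficit}
 Z-\Tr\gamma_0\ge m .
\end{equation}
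Let $\kappa,A$ be given by Lemma~\ref{lem:fill}, and let $\delta$ be given by
Lemma~\ref{lem:bounds}(ii) for this $\kappa$. Choose
\[
 r_0\ge\max\{1,\,D,\,A,\,2\lambda/\kappa,\,1/\delta\}
 \qquad\text{such that}\qquad\int_{|x|\ge r_0}\rho_0<\delta .
\]
In Steps 1 to 3, $r\ge r_0$ is fixed, $n$ is large depending on $r$, and $o(1)$ refers to the
limit $n\to\infty$.

\medskip\noindent\textit{Step 1: cutting out an annulus and the cluster.}
Define
\[
 F_1:=\{2r\le|x|\le6r\},\qquad F_2:=\{|x-y_n|\le r\},\qquad
 \theta_j:=\frac\pi2\min\{1,\dist(\cdot,F_j)\},
\]
and
\[
 \chi_1:=\cos\theta_1,\qquad\chi_2:=\cos\theta_2,\qquad\chi_3:=\sin\theta_1\sin\theta_2 .
\]
For large $n$ we have $\dist(F_1,F_2)>2$, so at each point one of the $\theta_j$ equals
$\pi/2$. Then $\sum_j\chi_j^2=1$, and Lemma~\ref{lem:cut} applies with the union of three
shells
\[
 S_n(r):=\{2r-1<|x|<2r\}\cup\{6r<|x|<6r+1\}\cup\{r<|x-y_n|<r+1\}.
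\]
For the pieces $\omega_j:=\chi_j\gamma_n\chi_j$, it gives
\begin{equation}\label{step1}
 \cE(\omega_1)+\cE(\omega_2)+\cE(\omega_3)\le I+Ce_n(r)+o(1),
 \qquad e_n(r):=\int_{S_n(r)}\big(\rho_n+\rho_n^{5/3}\big),
\end{equation}
with $C$ independent of $r$ and $n$.

\medskip\noindent\textit{Step 2: moving the cluster into the annulus.}
The function $f:=\rho_{\omega_2}(\cdot+y_n)$ vanishes outside $B_{2r}$, and $\int f\ge m$. By
\eqref{Newton} and \eqref{deficit}, the mean of $\int(V+v_0)(x+z)f(x)\rd x$ over the sphere
$|z|=4r$ is at most $-m^2/(4r)$. We pick a point $z$ of this sphere where this bound holds.
Let $\omega'$ be the translate of $\omega_2$ by $z-y_n$, flipped if necessary so that its
Zeeman energy is non-positive. Then
\begin{equation}\label{gain}
 \int\tr[UR_{\omega'}]+\int v_0\,\rho_{\omega'}\le\int(V+v_0)\rho_{\omega'}\le-\frac{m^2}{4r}.
\end{equation}
Our trial state is
\[
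 \gamma':=\omega_3+\omega'.
\]
The orbitals of $\omega'$ vanish outside $B(z,2r)\subset F_1$, and $\chi_3=0$ on $F_1$. Hence
$0\le\gamma'\le\chi_3^2+\one_{F_1}\le1$. Moreover $\Tr\gamma'\le\lambda-\Tr\omega_1$, so
$\gamma'\in\cK$. The exchange-correlation energies of $\omega_3$ and $\omega'$ add up, since
these states live on disjoint sets. Translations and flips affect only the term containing
$U$, and therefore
\[
 \cE(\gamma')=\cE(\omega_2)+\cE(\omega_3)-\int\tr[UR_{\omega_2}]
 +\int\tr[UR_{\omega'}]+\int v_{\omega_3}\,\rho_{\omega'} .
\]
The first integral is bounded in modulus by $\int_{B(y_n,2r)}|U|\rho_n$. This tends to $0$ by
\eqref{boundU}, because $|y_n|\to\infty$ and $a>0$ is arbitrary. In the last integral,
$v_{\omega_3}\le v_n=v_0+o(1)$ uniformly on $F_1$. Thus \eqref{gain} gives
\begin{equation}\label{step2}
 \cE(\gamma')\le\cE(\omega_2)+\cE(\omega_3)-\frac{m^2}{4r}+o(1).
\end{equation}

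\medskip\noindent\textit{Step 3: accounting for the discarded piece $\omega_1$.}
Since $\dist(B_A,F_1)\ge r$, we have $v_{\gamma'}\le v_n+\lambda/r\le v_0+\kappa$ on $B_A$
for large $n$. Lemma~\ref{lem:fill} therefore applies to $\gamma'$, whose missing charge is
at least $\Tr\omega_1$. On the other hand, $\rho_{\omega_1}\le\rho_n\one_{\{r\le|x|\le7r\}}$.
So $\rho_{\omega_1}$ vanishes on $B_{1/\delta}$, and $\Tr\omega_1\le\delta$ for large $n$, by
the local convergence of $\rho_n$ and the choice of $r_0$. Hence Lemma~\ref{lem:bounds}(ii)
applies to $\omega_1$. Together, the two lemmas give
\begin{equation}\label{step3}
 I\le\cE(\gamma')-\kappa\Tr\omega_1\le\cE(\gamma')+\cE(\omega_1).
\end{equation}

\medskip\noindent\textit{Step 4: integrating over $r$.}
Combining \eqref{step1}, \eqref{step2} and \eqref{step3}, we obtain
\[
 \frac{m^2}{4r}\le C\liminf_{n\to\infty}e_n(r)\qquad\text{for every }r\ge r_0 .
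\]
For given $x$ and $n$, the set of $r$ such that $x\in S_n(r)$ has measure at most
$\frac12+\frac16+1<2$. By Fatou's lemma and Fubini's theorem,
\[
 \int_{r_0}^\infty\frac{m^2}{4r}\rd r
 \le C\liminf_{n\to\infty}\int_{r_0}^\infty e_n(r)\rd r
 \le2C\sup_n\int_{\R^3}\big(\rho_n+\rho_n^{5/3}\big).
\]
The right-hand side is finite by \eqref{cubes}, and the left-hand side is infinite. This
contradiction proves \eqref{nocluster}.
\end{proof}


\end{document}
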